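# Components of the intersection of two opposite open Schubert cells: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of B. Shapiro, M. Shapiro and A. Vainshtein that matches the connected components of the intersection of two opposite open Schubert cells in $SL_n(\mathbb R)/B$ with the orbits of a linear group over $\mathbb F_2$. The proof uses one family of ordinary minors. Its only algebraic tools are cofactor expansion and the Desnanot–Jacobi identity.

## §1. Introduction and results

The real flags transversal to two given opposite flags form a disconnected open subset of the flag manifold. In [SSV1] its components were identified with the orbits of a finite group. The orbits were counted in [SSV2]: there are $2,6,20,52$ for $n=2,3,4,5$, and $3\cdot2^{n-1}$ for $n\ge6$. This note is about the first of these two results.

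Let $n\ge2$. Let $f$ and $g$ be the flags in $\mathbb R^n$ given by the ordered bases $e_1,\dots,e_n$ and $e_n,\dots,e_1$. Every pair of opposite flags has this form in a suitable basis. Denote by $U^n$ the set of flags transversal to both.

Let $N^n\cong\mathbb R^m$, $m=n(n-1)/2$, be the space of real unipotent upper triangular $n\times n$ matrices. A flag transversal to $g$ is given by the rows of a unique $x\in N^n$. It is also transversal to $f$ exactly when, for each $k$, the first $k$ rows together with $e_1,\dots,e_{n-k}$ form a basis. Hence
$$U^n=\{x\in N^n:\ D_1(x)\cdots D_{n-1}(x)\ne0\},$$
where $D_k$ is the minor in the first $k$ rows and the last $k$ columns.

Let $N^{n-1}(\mathbb F_2)$ be the vector space of upper triangular $(n-1)\times(n-1)$ matrices over $\mathbb F_2$, with arbitrary diagonal. For $1\le i\le j\le n-2$, let $g_{ij}$ be the linear involution that adds $M_{ij}+M_{i+1,j+1}$ to each of the entries
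$$M_{ij},\quad M_{i,j+1},\quad M_{i+1,j},\quad M_{i+1,j+1}$$
of a matrix $M$. The third entry is omitted if $i=j$. These involutions generate a group $\mathfrak G_{n-1}$.

**Main Theorem** ([SSV1]). *The connected components of $U^n$ are in bijection with the $\mathfrak G_{n-1}$-orbits in $N^{n-1}(\mathbb F_2)$.*

The original proof glues the Lusztig charts of all reduced words, using the Chamber Ansatz of [BFZ]. It then studies cycles in the graph of reduced words by a case analysis. Rietsch found the gluing step independently; see [R1, R2].

The simplest earlier proof that we know, and the closest to ours, is due to Zelevinsky [Z], who treats all real double Bruhat cells. We keep his plan: take the sign chambers of one chart, decide which of them are adjacent, and discard a set of codimension two. The simplification is in how these steps are proved. We need no factorization theorem, no twist map, no additional charts and no irreducibility statements. All three steps follow from one triangular system of equations, together with a relation that describes what happens when one of its pivots vanishes.

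In §2 we derive this relation and describe the chambers and their walls. In §3 we prove the Main Theorem. A closer comparison with earlier work is given in §4.

## §2. Initial minors, chambers and walls

**2.1. The triangular system.** Call the elements of $P=\{(i,j):1\le i<j\le n\}$ *positions*, and order them lexicographically. A position $(i,j)$ is *inner* if $j<n$. For $p=(i,j)$ put $p^-=(i-1,j-1)$ and $p^+=(i+1,j+1)$.

For $0\le i\le j\le n$, let $\Delta_{ij}(x)$ be the minor of $x\in N^n$ in rows $1,\dots,i$ and columns $j-i+1,\dots,j$. Then $\Delta_{0j}=\Delta_{jj}=1$ and $\Delta_{in}=D_i$. So $U^n$ is the set where the minors at the non-inner positions are all nonzero.

Expansion along the last row gives
$$\Delta_p=\Delta_{p^-}\,x_p+R_p\qquad(p\in P),\tag{1}$$
where the *pivot* $\Delta_{p^-}$ and the remainder $R_p$ are polynomials in the entries $x_q$ with $q<p$.

For $\varepsilon\in\mathbb F_2^P$ define the *chamber*
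$$C_\varepsilon=\{x\in N^n:\ (-1)^{\varepsilon_p}\Delta_p(x)>0\ \text{ for all }p\in P\}\subset U^n.$$
Given any nonzero values of the $\Delta_p$, equations (1) determine the entries $x_p$ one after another, continuously in these values. Thus each chamber is homeomorphic to an open orthant of $\mathbb R^m$, and in particular is nonempty and connected. The union of the chambers is dense, being the complement of the zero set of a nonzero polynomial.

**2.2. Lemma.** *Let $p=(i,j)$ be inner. At every $x\in N^n$ with $\Delta_p(x)=0$,*
$$\Delta_{i+1,j+1}\,\Delta_{i,j-1}\,\Delta_{i-1,j}=-\,\Delta_{i-1,j-1}\,\Delta_{i,j+1}\,\Delta_{i+1,j}.\tag{2}$$

*Proof.* For a square matrix $A$, rows $a<a'$ and columns $b<b'$, the Desnanot–Jacobi identity states that
$$\det A\cdot A^{aa',bb'}=A^{a,b}A^{a',b'}-A^{a,b'}A^{a',b}.$$
Here superscripts denote the minor obtained by deleting those rows and columns.

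Let $E$ be the minor of $x$ in rows $1,\dots,i-1,i+1$ and columns $j-i+1,\dots,j$. Apply the identity to the submatrices that define $\Delta_{i+1,j}$ and $\Delta_{i+1,j+1}$, each time with the last two rows and the first and last columns. In both cases one term contains $\Delta_{ij}=0$, which leaves
$$\Delta_{i+1,j}\,\Delta_{i-1,j-1}=E\,\Delta_{i,j-1},\qquad \Delta_{i+1,j+1}\,\Delta_{i-1,j}=-E\,\Delta_{i,j+1}.$$
Multiply the second equality by $\Delta_{i,j-1}$ and substitute the first. ∎

The first minor in (2) is $\Delta_{p^+}$, the only one whose pivot is $\Delta_p$. Each of the other five is either the constant $1$ or belongs to a position that precedes $p^+$ and differs from $p$.

**2.3. Walls.** For an inner position $p=(i,j)$ and $\varepsilon\in\mathbb F_2^P$, define the *wall*
$$W_{p,\varepsilon}=\{x\in N^n:\ \Delta_p(x)=0,\ \ (-1)^{\varepsilon_q}\Delta_q(x)>0\ \text{ for all }q\ne p\}\subset U^n.$$
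With the convention $\varepsilon_{0k}=\varepsilon_{kk}=0$, sum $\varepsilon$ over the six indices in (2):
$$h_p(\varepsilon)=\varepsilon_{i+1,j+1}+\varepsilon_{i,j-1}+\varepsilon_{i-1,j}+\varepsilon_{i-1,j-1}+\varepsilon_{i,j+1}+\varepsilon_{i+1,j}.$$
Let $\delta_p$ be the standard basis vector of $\mathbb F_2^P$ indexed by $p$.

**2.4. Lemma.** *The wall $W_{p,\varepsilon}$ is nonempty if and only if $h_p(\varepsilon)=1$. Each of its points lies in the closures of exactly two chambers, $C_\varepsilon$ and $C_{\varepsilon+\delta_p}$.*

*Proof.* If the wall has a point, comparing signs in (2) gives $h_p(\varepsilon)=1$.

Conversely, let $h_p(\varepsilon)=1$. We choose the entries $x_q$ in increasing order so that $\Delta_p=0$ and $\Delta_q=(-1)^{\varepsilon_q}$ for $q\neq p$. Suppose this has been achieved at all positions before $q$. If $q\ne p^+$, the pivot $\Delta_{q^-}$ is $\pm1$, and we solve (1) for $x_q$. If $q=p^+$, put $x_q=0$. The other five minors in (2) already have their prescribed values, so (2) and $h_p(\varepsilon)=1$ force $\Delta_q=(-1)^{\varepsilon_q}$. The resulting matrix lies in $W_{p,\varepsilon}$.

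Near a point of the wall, all $\Delta_q$ with $q\ne p$ keep their signs. The minor $\Delta_p$ takes both signs, because $\partial\Delta_p/\partial x_p=\Delta_{p^-}\ne0$ there. This proves the second assertion. ∎

## §3. Reduction to the group action

**3.1. The group $T$.** For each inner position $p$ put
$$\tau_p(\varepsilon)=\varepsilon+h_p(\varepsilon)\,\delta_p.$$
Since $h_p(\delta_p)=0$, this is a linear involution of $\mathbb F_2^P$. Let $T$ be the group generated by the $\tau_p$.

**3.2. Theorem (combinatorial reduction).** *Sending $\varepsilon$ to the component that contains $C_\varepsilon$ induces a bijection from the $T$-orbits in $\mathbb F_2^P$ to the connected components of $U^n$.*

Before proving this, we deal with the points of $U^n$ that lie in no chamber and on no wall. They form the set $Z$ of all $x\in U^n$ at which at least two of the $\Delta_p$ vanish.

**3.3. Lemma.** *The set $Z$ is contained in a finite union of smooth submanifolds of codimension $2$ in $N^n$.*

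*Proof.* For positions $p<q$ let
$$Z_{pq}=\{x\in N^n:\ \Delta_p=\Delta_q=0,\ \ \Delta_{p^-}\Delta_{q^-}\ne0\}.$$
By (1), the Jacobian matrix of $(\Delta_p,\Delta_q)$ with respect to $(x_p,x_q)$ is triangular, with determinant $\Delta_{p^-}\Delta_{q^-}$. So $Z_{pq}$ is empty or a smooth submanifold of codimension $2$.

Given $x\in Z$, let $p<q$ be the *first two* positions whose minors vanish at $x$. Then $p$ is inner and $\Delta_{p^-}(x)\ne0$. Moreover $q\ne p^+$, since otherwise the left side of (2) would vanish while all three factors on the right would be nonzero. Hence $\Delta_{q^-}(x)\ne0$ as well, and $x\in Z_{pq}$. ∎

**3.4. Corollary.** *If $K$ is a component of $U^n$, then $K\setminus Z$ is connected.*

*Proof.* This is the usual general position argument. Let $V\subset K$ be an open ball and $a,b\in V\setminus Z$. The lines joining $a$ or $b$ to points of $Z$ are covered by finitely many smooth images of $(m-1)$-dimensional manifolds, so their union has measure zero. For $c\in V$ outside this union, the broken line $acb$ avoids $Z$. Thus $V\setminus Z$ is connected.

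Any two points of $K$ are linked by a chain of overlapping open balls in $K$. Each overlap contains a point outside $Z$, and the claim follows. ∎

**3.5.** *Proof of Theorem* 3.2. If $\tau_p(\varepsilon)\ne\varepsilon$, then by Lemma 2.4 the closures of $C_\varepsilon$ and $C_{\tau_p(\varepsilon)}$ meet inside $U^n$. So the map is well defined on orbits. It is surjective because the components are open and the union of the chambers is dense.

For an orbit $O$, let $Y_O$ be the closure of $\bigcup_{\varepsilon\in O}C_\varepsilon$ in $U^n\setminus Z$. A point of $U^n\setminus Z$ lies in a chamber or on a wall. In the first case it is in the closure of that chamber only. In the second case, by Lemma 2.4, it is in the closures of exactly two chambers, whose labels are exchanged by some $\tau_p$.

The finitely many closed sets $Y_O$ therefore partition $U^n\setminus Z$. For each component $K$, the connected set $K\setminus Z$ lies in one of them. So all chambers in $K$ have labels in a single orbit, which is injectivity. ∎

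**3.6. The $\mathfrak G_{n-1}$-action.** Define a linear map $\Phi:\mathbb F_2^P\to N^{n-1}(\mathbb F_2)$, $\varepsilon\mapsto M$, by
$$M_{ij}=\varepsilon_{i,j+1}+\varepsilon_{ij}+\varepsilon_{i-1,j+1}+\varepsilon_{i-1,j},\qquad1\le i\le j\le n-1.$$
Each of the last three terms is zero by convention or has an index preceding $(i,j+1)$. So $\Phi$ is unitriangular, hence an isomorphism.

The inner positions are the $p=(i,j+1)$ with $1\le i\le j\le n-2$. The coordinate $\varepsilon_p$ occurs exactly in $M_{ij}$, $M_{i,j+1}$, $M_{i+1,j+1}$ and, if $i<j$, in $M_{i+1,j}$. Thus $\tau_p$ adds $h_p(\varepsilon)$ to these entries of $M$ and fixes the others. In $M_{ij}+M_{i+1,j+1}$ the two copies of $\varepsilon_p$ cancel, and
$$M_{ij}+M_{i+1,j+1}=\varepsilon_{ij}+\varepsilon_{i-1,j+1}+\varepsilon_{i-1,j}+\varepsilon_{i+1,j+2}+\varepsilon_{i+1,j+1}+\varepsilon_{i,j+2}=h_p(\varepsilon).$$
Therefore $\Phi\tau_p\Phi^{-1}=g_{ij}$, and $\Phi$ carries the $T$-orbits bijectively to the $\mathfrak G_{n-1}$-orbits. Together with Theorem 3.2, this proves the Main Theorem. ∎

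## §4. Final remarks

**4.1. Comparison with [Z].** The three steps of the common plan are carried out as follows.

a) *Chambers.* In [Z] the coordinates are twisted generalized minors. That they form a chart is deduced from the solution of the factorization problem for double Bruhat cells. Here it follows at once from (1).

b) *Walls.* In [Z] each wall is found inside a further toric chart. This requires constructing a new function, proving that it is regular, and proving that it gives a chart. Here a point of the wall is obtained from the same system (1), with (2) replacing the one equation that degenerates.

c) *Codimension two.* In [Z] this is derived from unique factorization in the coordinate ring, after determining the irreducible factors of the old and new coordinates. Here it comes from a triangular $2\times2$ Jacobian at the first two vanishing minors.

The theorem of [Z] is more general than the Main Theorem, and we make no claim about its other cases.

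**4.2. Sources of the ingredients.** The $\Delta_p$ are the initial minors of the total positivity test of Gasca and Peña [GP]. The recovery of a matrix from them by (1), and the form of the Desnanot–Jacobi identity used above, can be found in [FZ]. Relation (2) is the restriction to $\Delta_p=0$ of a known exchange relation, of the kind used in [Z] and [GSV]. Transvections of the form $\tau_p$ appear in [SSVZ], and the argument in 3.5 follows [Z].

Reading the vanishing minors in a fixed order, as in Lemma 3.3, is in the spirit of Deodhar's decomposition [D], although we use no result about that decomposition. Alves and Saldanha [AS] construct a full stratification of $U^n$ to study its homotopy type. Kineider and Troubat [KT] use signs of explicit minors to find the components in the analogous problem for $SO_0(p,q)$.
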